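# Short proofs of the Dirac eigenvalue comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Qiu, Shi and Wu that a Gaussian curvature bound on the two-sphere compares every Dirac eigenvalue with the round one, with rigidity. Each inequality follows from one trial section and the Cauchy–Schwarz inequality. We also give direct proofs of the three other principal theorems of their paper. In the round conformal class the argument removes their hypothesis of nonnegative scalar curvature, which settles a question they left open in dimensions $4\ell+3$.

## 1. Introduction

The estimates of Lichnerowicz [15] and Friedrich [9] keep the Dirac spectrum of a closed spin manifold away from zero when the scalar curvature is positive. Qiu, Shi and Wu [19] recently asked when a curvature inequality controls each eigenvalue, of either sign. We reprove the four theorems in the introduction of [19], the central one being Theorem 2 below. No result of that paper is used in the proofs.

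List the nonzero eigenvalues of the Dirac operator $D_g$, with complex multiplicity, as
$$\cdots\le\lambda_{-2}(g)\le\lambda_{-1}(g)<0<\lambda_1(g)\le\lambda_2(g)\le\cdots .$$
The first comparison takes place in a conformal class with a fixed spin structure.

**Theorem 1.** *Let $(M^n,h)$, $n\ge2$, be a closed spin manifold with scalar curvature $R_h<0$, and let $g\in[h]$. For every $k\ne0$,*
$$R_g\ge R_h\ \Longrightarrow\ |\lambda_k(g)|\le|\lambda_k(h)|,\qquad R_g\le R_h\ \Longrightarrow\ |\lambda_k(g)|\ge|\lambda_k(h)|.$$
*Under either hypothesis, equality for one index is equivalent to $g=h$.*

The proof in [19] combines the maximum principle with the min–max theory and the rigidity theorem for weighted eigenvalues of Qiu and Wu [20]. Section 2 keeps the maximum principle and replaces the rest by one chain of inequalities.

For a positively curved reference metric the conformal factor has no sign, and a different argument is needed. Write $g_0$ for the unit round metric.

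**Theorem 2.** *Let $g$ be a smooth metric on $\mathbb S^2$ with Gaussian curvature $K_g$. For every $k\ne0$,*
$$K_g\ge1\ \Longrightarrow\ |\lambda_k(g)|\ge|\lambda_k(g_0)|,\qquad K_g\le1\ \Longrightarrow\ |\lambda_k(g)|\le|\lambda_k(g_0)|.$$
*Under either hypothesis, equality for one index is equivalent to $g$ being isometric to $g_0$.*

Lin, Wang and Xu [16] proved the analogous lower bound for the Laplacian with a ladder of line bundles. Ding, Ge and Li [7] added the upper bound, and [19] carried the ladder over to spinors. All three proofs follow the same scheme:

1. Determine the kernel and cokernel on each rung.
2. Match the spectra of two partner operators on that rung.
3. Pass to the next rung by min–max, and iterate with shifted indices.
4. Obtain rigidity from a strict min–max principle, which depends on unique continuation for second-order elliptic operators.

We keep the bundles, their Weitzenböck identity and the Riemann–Roch formula, but we do not use this scheme. The only spectrum that appears is the one in the theorem. Let $P_k$ be the product of the first $k$ Cauchy–Riemann operators of the ladder. The Cauchy–Schwarz inequality shows that the Rayleigh quotient of $D_g^2$ is at most $k^2$ on $\ker P_{k+1}$ if $K_g\le1$, and at least $k^2$ on $(\ker P_k)^\perp$ if $K_g\ge1$. Rigidity needs only that a nonzero holomorphic section has finitely many zeros. Theorem 2 is deduced from Theorem 3.1.

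In odd dimensions an upper curvature bound gives no such comparison.

**Theorem 3.** *For each odd $n\ge3$ there are smooth metrics $g_r$, $r>0$, on $\mathbb S^n$ with $0<\sec_{g_r}\le1$ such that $\min\{|\lambda|:\lambda\in\operatorname{Spec}D_{g_r}\}\to\infty$ as $r\to0$.*

The mechanism is the nonprojectable collapse of Ammann and Bär [1, 2], and the choice of a circle action with odd total weight comes from [19]. That paper uses weighted Sasakian metrics and splits the Dirac operator in orbifold charts. Theorem 5.1 needs only O'Neill's formula and the Schrödinger–Lichnerowicz formula.

The last theorem is stronger than its counterpart in [19].

**Theorem 4.** *Let $g\in[g_0]$ on $\mathbb S^n$, $n\ge3$, and put $N=2^{\lfloor n/2\rfloor}$. If $R_g\le n(n-1)$, then*
$$|\lambda_k(g)|\le\frac n2=|\lambda_k(g_0)|,\qquad 0<|k|\le N.$$
*Equality for one such index is equivalent to $g$ being isometric to $g_0$.*

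In [19] this is proved by one argument when $R_g\ge0$, and by another when $n\not\equiv3\pmod4$. The remaining case is left open there. Section 4 treats all cases at once, using the same twistor spinors and a positivity property of $D_g^{-1}$.

Part I contains the three comparisons in a fixed conformal class. Part II contains the examples on odd-dimensional spheres.

### Conventions

Manifolds other than the auxiliary cylinder in Section 5 are closed and connected. Sections are smooth and dimensions are complex. We write $\langle\cdot,\cdot\rangle$ for pointwise products, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. Our signs are $X\cdot X\cdot{}=-|X|^2$ and $\Delta=-\operatorname{div}\operatorname{grad}$. The phrase "the first $j$ eigensections" refers to a fixed orthonormal eigenbasis, in increasing order of eigenvalues.

We use the Schrödinger–Lichnerowicz formula $D^2=\nabla^*\nabla+R/4$. For $g=e^{2u}h$ there is a fibrewise isometry $\beta$ of the spinor bundles, and [12, 4]
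$$D_g\bigl(e^{-(n-1)u/2}\beta\psi\bigr)=e^{-(n+1)u/2}\beta D_h\psi, \tag{1.1}$$
$$e^{2u}R_g=R_h+2(n-1)\Delta_hu-(n-1)(n-2)|du|_h^2. \tag{1.2}$$

# Part I. A fixed conformal class

## 2. Negatively curved reference metrics

### 2.1. A conformal estimate

The following inequality is a form of Ostrowski's quantitative law of inertia [18]. For Dirac operators it also follows from [20].

**Lemma 2.1.** *If $g=e^{2u}h$, then $|\lambda_k(g)|\le e^{-\min u}|\lambda_k(h)|$ for all $k\neq0$.*

*Proof.* Put $w=e^{-u/2}$. By (1.1), the unitary map $y\mapsto e^{-nu/2}\beta y$ identifies $D_g$ with $A=wD_hw$. After changing the sign of both operators if necessary, we may assume $k>0$.

In the span of the first $k$ positive eigenspinors of $D_h$, choose $\psi\ne0$ such that $y=\psi/w$ is orthogonal to the first $k-1$ positive eigenspinors of $A$. Every eigenvalue $\mu$ of $A$ occurring in $y$ satisfies $\mu\le0$ or $\mu\ge\lambda_k(g)$, so $\lambda_k(g)\mu\le\mu^2$. Therefore
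$$\lambda_k(g)\,(Ay,y)\le\|Ay\|^2=\|wD_h\psi\|^2\le e^{-\min u}\|D_h\psi\|^2\le e^{-\min u}\lambda_k(h)\,(D_h\psi,\psi).$$
Now divide by $(Ay,y)=(D_h\psi,\psi)>0$. ∎

### 2.2. Comparison and rigidity

We use Hopf's maximum principle [10, Theorem 3.5] in the following form. If $X$ is a smooth vector field, $q>0$ is smooth, and $\Delta v+Xv+qv\ge0$ on a closed connected manifold, then $v>0$ everywhere or $v\equiv0$. It is applied in the same way to surfaces in [19, Section 3.2].

*Proof of Theorem 1.* If $g=h$, all the inequalities are equalities. Let $g=e^{2u}h$ with $u\not\equiv0$, and set
$$X=-(n-1)(n-2)\operatorname{grad}_hu,\qquad q=-2R_h\int_0^1e^{2tu}\,dt>0.$$
Since $qu=-R_h(e^{2u}-1)$, equation (1.2) reads
$$2(n-1)\Delta_hu+Xu+qu=e^{2u}(R_g-R_h).$$
If $R_g\ge R_h$, Hopf's principle gives $\min u>0$, and Lemma 2.1 gives $|\lambda_k(g)|<|\lambda_k(h)|$. If $R_g\le R_h$, it gives $\min(-u)>0$. Lemma 2.1 applied to $h=e^{-2u}g$ then gives $|\lambda_k(h)|<|\lambda_k(g)|$. ∎

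## 3. Trial sections on the two-sphere

Fix a metric $g$ on $\mathbb S^2$, and write $K=K_g$ and $\lambda_j=\lambda_j(g)$.

**Theorem 3.1.** *For every integer $k\ge1$:*

*(a) if $K\le1$, then $\lambda_{k(k+1)}\le k$;*

*(b) if $K\ge1$, then $\lambda_{k(k-1)+1}\ge k$.*

*Equality in (a) or in (b) implies $K\equiv1$.*

### 3.1. The Cauchy–Riemann operators

This subsection recalls standard material; compare [8, 14, 16, 19]. Regard the tangent bundle $T$ as a Hermitian line bundle, with $i$ acting by rotation through $\pi/2$. The positive half-spinor bundle $S$ is a square root of $T^{-1}$. For $m\ge0$ put
$$L_m=S\otimes T^{\otimes m},$$
with the connection induced by the Levi-Civita connection. In a local orthonormal frame $e_1$, $e_2=ie_1$, the curvature $R(e_1,e_2)$ of $T$ is $-iK$. Hence that of $L_m$ is $-i(m-\frac12)K$, and $\deg L_m=2m-1$.

Write $\nabla_j=\nabla_{e_j}$. Define $B_m:\Gamma(L_m)\to\Gamma(L_{m+1})$, with its formal adjoint, by
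$$B_ms=(\nabla_1s+i\nabla_2s)\otimes e_1,\qquad B_m^*t=-(\nabla_1t-i\nabla_2t)\otimes e_1^{-1}.$$
These expressions do not depend on the frame. Computing at a point where $\nabla e_1=0$, we find on $\Gamma(L_m)$
$$B_m^*B_m=\nabla^*\nabla-iR(e_1,e_2)=\nabla^*\nabla-(m-\tfrac12)K,$$
$$B_{m-1}B_{m-1}^*=\nabla^*\nabla+iR(e_1,e_2)=\nabla^*\nabla+(m-\tfrac12)K\qquad(m\ge1).$$
Subtracting and integrating gives
$$\|B_{m-1}^*t\|^2=\|B_mt\|^2+(2m-1)\int K|t|^2,\qquad t\in\Gamma(L_m),\ m\ge1. \tag{3.1}$$

Up to the factor $\sqrt2$ and a unitary identification, $B_m$ is the $\bar\partial$-operator of $L_m$. Its kernel consists of the holomorphic sections, and by Riemann–Roch its index is $\deg L_m+1=2m$. Indices add under composition, so the elliptic operator
$$P_k=B_{k-1}\cdots B_1B_0:\Gamma(L_0)\to\Gamma(L_k)\quad\text{has index }k(k-1). \tag{3.2}$$
Kernels of such products are the spaces of polyanalytic sections, familiar from the theory of Landau levels in constant curvature; see for example [6].

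Finally, $B_0^*B_0=\nabla^*\nabla+K/2$ is the restriction of $D_g^2$ to $\Gamma(S)$. It is injective because $\deg L_0<0$. Since $D_g$ exchanges the two half-spinor bundles, projection to $S$ maps the $\lambda$-eigenspace of $D_g$ isomorphically onto the $\lambda^2$-eigenspace of $B_0^*B_0$ for each $\lambda\ne0$. Thus $\lambda_{-j}=-\lambda_j$, and the eigenvalues of $B_0^*B_0$ are $\lambda_1^2\le\lambda_2^2\le\cdots$.

### 3.2. The Cauchy–Schwarz inequality

For $0\ne s\in\Gamma(L_m)$ put
$$\rho(s)=\frac{\|B_ms\|^2}{\|s\|^2},\qquad \kappa(s)=\frac{\int K|s|^2}{\|s\|^2}.$$

**Lemma 3.2.** *Let $m\ge1$, and let $s\in\Gamma(L_{m-1})$ and $t\in\Gamma(L_m)$ be nonzero. Then*
$$t=B_{m-1}s\ \Longrightarrow\ \rho(s)\le\rho(t)+(2m-1)\kappa(t), \tag{3.3}$$
$$s=B_{m-1}^*t\ \Longrightarrow\ \rho(s)\ge\rho(t)+(2m-1)\kappa(t). \tag{3.4}$$

*Proof.* Write $B=B_{m-1}$. By (3.1), the two sides are $\|Bs\|^2/\|s\|^2$ and $\|B^*t\|^2/\|t\|^2$. By Cauchy–Schwarz, each of them is at least
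$$\frac{|(Bs,t)|^2}{\|s\|^2\|t\|^2}=\frac{|(s,B^*t)|^2}{\|s\|^2\|t\|^2}.$$
This number equals the first side when $t=Bs$, and the second side when $s=B^*t$. ∎

### 3.3. Comparison and rigidity

*Proof of Theorem 3.1.* (a) By (3.2), $\dim\ker P_{k+1}\ge k(k+1)$. Choose $0\ne s_0\in\ker P_{k+1}$ orthogonal to the first $k(k+1)-1$ eigensections of $B_0^*B_0$. Put $s_m=B_{m-1}s_{m-1}$, so that $s_{k+1}=0$. Let $p\le k$ be the last index with $s_p\ne0$. Then $\rho(s_p)=0$, and summing (3.3) gives
$$\lambda_{k(k+1)}^2\le\rho(s_0)\le\sum_{m=1}^p(2m-1)\kappa(s_m)\le p^2\le k^2. \tag{3.5}$$

(b) Since $K>0$, identity (3.1) shows that every $B_m^*$ is injective. Hence $P_k^*$ is injective, and $\dim\ker P_k=k(k-1)$ by (3.2). In the span of the first $k(k-1)+1$ eigensections of $B_0^*B_0$, choose $s_0\neq0$ orthogonal to $\ker P_k$. By the Fredholm alternative, $s_0=P_k^*s_k$ for a smooth section $s_k$. Put $s_{m-1}=B_{m-1}^*s_m$ for $m=k,\dots,1$. These sections are nonzero because $s_0$ is. Summing (3.4) gives
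$$\lambda_{k(k-1)+1}^2\ge\rho(s_0)\ge\rho(s_k)+\sum_{m=1}^k(2m-1)\kappa(s_m)\ge k^2. \tag{3.6}$$

If equality holds throughout (3.5) or (3.6), then $s_k\ne0$, $\rho(s_k)=0$ and $\kappa(s_k)=1$. Thus $s_k$ is a holomorphic section with finitely many zeros, and $\int(K-1)|s_k|^2=0$. As $K-1$ does not change sign, $K\equiv1$. ∎

*Proof of Theorem 2.* Given $j\ge1$, let $k$ be the integer with $k(k-1)<j\le k(k+1)$. Then
$$\lambda_{k(k-1)+1}\le\lambda_j\le\lambda_{k(k+1)}.$$
Both parts of Theorem 3.1 apply to $g_0$, so $\lambda_j(g_0)=k$. For general $g$, the same theorem gives $\lambda_j\le k$ if $K\le1$, and $\lambda_j\ge k$ if $K\ge1$. In either case $\lambda_j=k$ forces $K\equiv1$, and then $g$ is isometric to $g_0$. The converse is clear, and negative indices are covered by $\lambda_{-j}=-\lambda_j$. ∎

**Remark 3.3.** Replace $S$ by the trivial bundle. Then $B_0^*B_0=\Delta$, the coefficient $2m-1$ in (3.1) becomes $2m$, and $P_k$ has index $k^2$. Let $0=\mu_0<\mu_1\le\cdots$ be the Laplace eigenvalues. The same proof gives $\mu_{(k+1)^2-1}\le k(k+1)$ if $K\le1$, and $\mu_{k^2}\ge k(k+1)$ if $K\ge1$, with rigidity for $k\geq1$. These are the comparisons for smooth metrics on $\mathbb S^2$ in [7, 16].

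## 4. Metrics conformal to the round sphere

Let $g=e^{2u}g_0$ on $\mathbb S^n$, $n\ge3$, and put
$$c=\frac n2,\qquad V=\frac{nR_g}{4(n-1)}.$$
The hypothesis of Theorem 4 is $V\le c^2$. The operator $D_{g_0}$ is invertible by the Schrödinger–Lichnerowicz formula, and so is $D_g$ by (1.1). We use three classical facts [3, 9, 11].

* For each sign, the solutions of $\nabla_X\phi=\mp\frac12X\cdot\phi$ on the round sphere form a space $\mathscr K_\pm$ of dimension $N$. They have constant length and satisfy $D_{g_0}\phi=\pm c\phi$.
* The twistor equation $\nabla_X\psi+\frac1nX\cdot D\psi=0$ is conformally covariant, and its solutions satisfy $D^2\psi=\frac{nR}{4(n-1)}\psi$. In particular,
$$\phi\in\mathscr K_\pm,\quad\psi=e^{u/2}\beta\phi\quad\Longrightarrow\quad D_g^2\psi=V\psi. \tag{4.1}$$
* If $R>0$, every Dirac eigenvalue satisfies Friedrich's inequality $\lambda^2\ge\frac{n}{4(n-1)}\min R$, and equality forces the metric to be Einstein.

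The first and third facts give $|\lambda_k(g_0)|=c$ for $0<|k|\le N$. Changing the sign of Clifford multiplication exchanges $\mathscr K_+$ with $\mathscr K_-$ and $D$ with $-D$. It therefore suffices to treat the positive eigenvalues.

### 4.1. A positivity property

**Lemma 4.1.** *If $0\ne\phi\in\mathscr K_+$ and $\psi=e^{u/2}\beta\phi$, then $\operatorname{Re}\langle D_g^{-1}\psi,\psi\rangle>0$ at every point.*

*Proof.* Let $a$ be a real function. On the round sphere, the Killing equation and the identity $\sum_je_j\cdot X\cdot e_j=(n-2)X$ give
$$D_{g_0}(a\phi)=\operatorname{grad}a\cdot\phi+ca\phi,\qquad D_{g_0}(\operatorname{grad}a\cdot\phi)=(\Delta a)\phi-(c-1)\operatorname{grad}a\cdot\phi.$$
Hence $\xi=(c-1)a\phi+\operatorname{grad}a\cdot\phi$ satisfies
$$D_{g_0}\xi=\bigl(\Delta a+c(c-1)a\bigr)\phi.$$
Since $c>1$, we can solve $\Delta a+c(c-1)a=e^{(n+2)u/2}$. Evaluating this equation at a minimum of $a$ shows that $a>0$. By (1.1), $D_g^{-1}\psi=e^{-(n-1)u/2}\beta\xi$. Clifford multiplication by a vector is skew-Hermitian, so
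$$\operatorname{Re}\langle D_g^{-1}\psi,\psi\rangle=(c-1)\,a\,e^{-(n-2)u/2}|\phi|^2>0.\qquad ∎$$

### 4.2. The first spectral level

The trial spinor in [19] is $(D_g+c)\psi$. Lemma 4.1 lets us use $\psi+cD_g^{-1}\psi$ instead.

*Proof of Theorem 4.* Suppose first that $V\not\equiv c^2$. Choose $0\ne\phi\in\mathscr K_+$ such that $\psi=e^{u/2}\beta\phi$ is orthogonal to the first $N-1$ positive eigenspinors of $D_g$. Decompose $\psi=\sum_\lambda\psi_\lambda$ into eigenspinors of $D_g$. By (4.1) and Lemma 4.1,
$$\begin{aligned}\sum_\lambda\frac{(\lambda+c)^2(\lambda-c)}{\lambda}\|\psi_\lambda\|^2&=\operatorname{Re}\bigl((D_g^2-c^2)\psi,\ \psi+cD_g^{-1}\psi\bigr)\\&=\int(V-c^2)\bigl(|\psi|^2+c\operatorname{Re}\langle D_g^{-1}\psi,\psi\rangle\bigr)\,d\mathrm{vol}_g<0.\end{aligned}$$
The coefficient in the sum is negative only when $0<\lambda<c$. So $\psi_\lambda\ne0$ for some such $\lambda$, and our choice of $\phi$ gives $\lambda_N(g)\le\lambda<c$. By the change of sign noted above, $|\lambda_{-N}(g)|<c$ as well.

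If $V\equiv c^2$, then (4.1) shows that equality is attained in Friedrich's inequality, so $g$ is Einstein. Being conformally flat with $R_g=n(n-1)$, it has constant sectional curvature $1$. Hence $g$ is isometric to $g_0$, and all the inequalities are equalities. ∎

# Part II. Varying the conformal class

## 5. Large Dirac gaps on odd-dimensional spheres

Theorem 3 follows from a quantitative statement.

**Theorem 5.1.** *For odd $n\ge3$ and every $r>0$, there is a smooth metric $g_r$ on $\mathbb S^n$ with $0<\sec_{g_r}\le1$ all of whose Dirac eigenvalues satisfy $|\lambda|\ge\frac1{4\pi r}-n^2$.*

### 5.1. Short Killing fields

**Lemma 5.2.** *Let $(M^n,g)$ be a closed spin manifold with $0\le\sec_g\le1$. Let $Z$ be a Killing field with $|Z|\le\varepsilon$ whose flow, lifted to the spinor bundle, equals $-1$ at time $2\pi$. Then every Dirac eigenvalue satisfies $|\lambda|\ge\frac1{\pi\varepsilon}-n^2$.*

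*Proof.* Along a unit-speed geodesic, $Z$ is a Jacobi field, so $|Z''|\le\varepsilon$. Taylor's formula in a parallel frame gives $|Z'(0)|\le|Z(1)|+|Z(0)|+\varepsilon/2$. Thus $|\nabla_XZ|\le3\varepsilon$ for all unit vectors $X$.

Pullback by the lifted flow is a unitary group $U_t$ on $L^2$-spinors. Its generator is the spinorial Lie derivative [13]
$$\mathcal L_Z=\nabla_Z-\frac14\sum_{i,j}\langle\nabla_{e_i}Z,e_j\rangle\,e_i\cdot e_j\cdot{}.$$
If $D\psi=\lambda\psi$, the Schrödinger–Lichnerowicz formula and $R_g\ge0$ give $\|\nabla\psi\|\le|\lambda|\,\|\psi\|$. Therefore
$$2\|\psi\|=\|U_{2\pi}\psi-\psi\|\le2\pi\|\mathcal L_Z\psi\|\le2\pi\varepsilon\,(|\lambda|+n^2)\|\psi\|.\qquad ∎$$

### 5.2. The collapsing metrics

The metrics are Cheeger deformations [5] of the round metric.

*Proof of Theorem 5.1.* Write $n=2m+1$, and let $Z$ generate the flow
$$F_t(z_0,\dots,z_m)=(e^{it}z_0,e^{2it}z_1,\dots,e^{2it}z_m)$$
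on $\mathbb S^n\subset\mathbb C^{m+1}$. In the round metric, $|Z|\ge1$ and $|\langle\nabla_XZ,Y\rangle|\le2|X||Y|$.

Give $\mathbb S^n\times\mathbb R$ the product metric. The fibres of $\pi_r(z,t)=F_{t/r}(z)$ are the orbits of the Killing field $W=Z-r\partial_t$. Hence $\pi_r$ is a Riemannian submersion onto a metric $h_r$ on $\mathbb S^n$. For orthonormal horizontal vectors $X,Y$, with components $X',Y'$ tangent to $\mathbb S^n$, O'Neill's formula [17] reads
$$\sec_{h_r}(d\pi_rX,d\pi_rY)=|X'\wedge Y'|^2+3\,\frac{\langle\nabla_{X'}Z,Y'\rangle^2}{|W|^2}.$$
Here we used $\langle[X,Y],W\rangle=-2\langle\nabla_XW,Y\rangle$ for horizontal fields. The first term lies in $(0,1]$, because $\partial_t$ is not horizontal. The second lies in $[0,12]$. So $g_r=13h_r$ satisfies $0<\sec_{g_r}\le1$.

Translations of $\mathbb R$ are isometries of the product that cover the flow $F_t$, so $Z$ is a Killing field of $g_r$. Since $Z=d\pi_r(r\partial_t)$, we have $|Z|_{g_r}\le\sqrt{13}\,r\le4r$.

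It remains to identify the lifted flow. The bundle of all oriented frames of $\mathbb S^n$ deformation retracts onto the oriented orthonormal frame bundle of any metric. For $g_0$ the latter is $SO(n+1)$, with fundamental group $\mathbb Z/2$. Thus, for every metric, the spin structure is the universal cover of the orthonormal frame bundle.

For any oriented frame $e$, the loop $t\mapsto dF_t(e)$, $0\le t\le2\pi$, is freely homotopic to the loop $t\mapsto F_t$ in $SO(n+1)$. This loop is not contractible, because the sum $1+2m$ of its weights is odd. The lifted flow therefore equals $-1$ at time $2\pi$, and Lemma 5.2 applies with $\varepsilon=4r$. ∎

## References

1. B. Ammann, *The Dirac operator on collapsing $S^1$-bundles*, Sémin. Théor. Spectr. Géom. 16 (1998), 33–42.
2. B. Ammann and C. Bär, *The Dirac operator on nilmanifolds and collapsing circle bundles*, Ann. Global Anal. Geom. 16 (1998), 221–253.
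3. H. Baum, T. Friedrich, R. Grunewald and I. Kath, *Twistors and Killing Spinors on Riemannian Manifolds*, Teubner, 1991.
4. A. L. Besse, *Einstein Manifolds*, Springer, 1987.
5. J. Cheeger, *Some examples of manifolds of nonnegative curvature*, J. Differential Geom. 8 (1973), 623–628.
6. N. Demni and Z. Mouayn, *Polyanalytic reproducing kernels on the quantized annulus*, arXiv:2008.08390.
7. W. Ding, J. Ge and F. Li, *A proof of the Simon conjecture and curvature rigidities*, arXiv:2609.20180.
8. E. V. Ferapontov and A. P. Veselov, *Integrable Schrödinger operators with magnetic fields: factorization method on curved surfaces*, J. Math. Phys. 42 (2001), 590–607.
9. T. Friedrich, *Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkrümmung*, Math. Nachr. 97 (1980), 117–146.
10. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
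11. N. Ginoux, *The Dirac Spectrum*, Lecture Notes in Math. 1976, Springer, 2009.
12. N. Hitchin, *Harmonic spinors*, Adv. Math. 14 (1974), 1–55.
13. Y. Kosmann, *Dérivées de Lie des spineurs*, Ann. Mat. Pura Appl. 91 (1972), 317–395.
14. H. B. Lawson and M.-L. Michelsohn, *Spin Geometry*, Princeton University Press, 1989.
15. A. Lichnerowicz, *Spineurs harmoniques*, C. R. Acad. Sci. Paris 257 (1963), 7–9.
16. S. Lin, H. Wang and G. Xu, *Eigenvalues on spheres*, arXiv:2607.11544.
17. B. O'Neill, *The fundamental equations of a submersion*, Michigan Math. J. 13 (1966), 459–469.
18. A. M. Ostrowski, *A quantitative formulation of Sylvester's law of inertia*, Proc. Nat. Acad. Sci. USA 45 (1959), 740–744.
19. Z. Qiu, P. Shi and R. Wu, *Dirac eigenvalue comparison*, arXiv:2611.15400.
20. Z. Qiu and R. Wu, *Weighted eigenvalues of Dirac operators: complete continuity and comparison*, arXiv:2508.07591.
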